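\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rk}{Remark}

\newcommand\D{{\mathcal D}}
\newcommand\Oo{{\mathcal O}}
\newcommand\g{{\mathfrak g}}
\newcommand\m{{\mathfrak m}}
\newcommand\n{{\mathfrak n}}
\newcommand\kk{{\mathfrak k}}
\newcommand\s{{\mathfrak s}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\p{\partial}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the Tanaka--Kruglikov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kruglikov's theorem that Tanaka prolongations bound the
symmetry dimension of a regular distribution with variable symbol. The tools are
Nakayama's lemma and uniqueness for linear ODEs.
\end{abstract}

\maketitle

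%%%%%%%%%%%%%%%
\section*{Introduction and main results}

Let $M$ be a connected smooth manifold, and let $\Delta\subset TM$ be a
bracket-generating distribution whose weak derived flag has constant ranks.
The vector fields $X$ with $[X,\Gamma(\Delta)]\subset\Gamma(\Delta)$ form the
symmetry algebra $\sym(\Delta)$.

Tanaka \cite{T} attached to each point $x\in M$ a nilpotent symbol algebra $\m_x$
and its prolongation $\g_x$; both are recalled in Section \ref{S1}. Our aim is a
simple proof of the following result of Kruglikov
\cite[Theorem 1 and Remark 2]{K1}, in which dimensions take the values
$0,1,\dots,\infty$.

\begin{theorem}\label{Thm1}
For every such distribution
\begin{equation}\label{main}
\dim\sym(\Delta)\le\sup_{x\in M}\dim\g_x .
\end{equation}
If all the $\g_x$ are finite-dimensional, then $\sup$ can be replaced by $\inf$.
\end{theorem}

When the $\m_x$ are all isomorphic, this is Tanaka's theorem, which he obtained from
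an absolute parallelism on a tower of bundles. See \cite{Z} for a later account of
that construction, and \cite{DZ} for a variant in which the symbol varies but the
graded dimensions of the prolongation do not.

We know of two proofs in the general case. The one in \cite{K1} constructs a weighted
filtration on germs of symmetries, embeds the associated graded algebra in $\g_x$,
and compares this filtration with the jet filtration. Symmetries with zero Taylor
series are then excluded by a separate argument. It combines semicontinuity of
$\dim\g_x$, prolongation-projection of the Lie equation, and a uniqueness theorem for
finite type equations with singularities. The proof in \cite{K2}, which also allows
additional structures on $\Delta$, completes the Lie equation to involution and
realizes it in weighted jet bundles (cf.\ \cite{M,N}) over the set where its ranks
are locally constant. It takes the uniqueness theorem and the semicontinuity
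from \cite{K1}.

We work instead at one arbitrary point, and get the bound and the uniqueness from the
same computation. Let $\s_x$ be the algebra of germs at $x$ of local symmetries.

\begin{theorem}\label{Thm2}
Suppose that $\dim\g_x<\infty$ at a point $x$. Then $\dim\s_x\le\dim\g_x$, and an
element of $\s_x$ with zero Taylor series at $x$ is zero.
\end{theorem}

The components of a symmetry and their derivatives span a module $F$ over the local
ring of smooth germs at $x$. We show that $F$ is generated by at most $\dim\g_x$
elements. As $F$ is closed under differentiation, the generators satisfy a closed
linear system of first order, so their values at $x$ determine the symmetry. No jet
bundles, completion to involution, generic points or semicontinuity are needed.

Several ingredients are borrowed. Successive differentiation of components is how
the symmetries of the flat model are computed in \cite[\S6]{T} and \cite[\S2]{Y}.
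The closest earlier work is \cite{K2}. Our $F$ is a quotient of the localized
$D$-module of the Lie equation considered there, with the same weights, and the dual
action of $\g_{-1}$ on its symbol appears there at regular points. That paper also
uses Nakayama's lemma, to obtain vector bundles where ranks are constant. The link
between $D$-modules finitely generated over functions and connections is standard
\cite[\S1.4]{HTT}. What we add is the count of generators at every point, which
replaces the regularity and uniqueness theory of the earlier proofs.

\begin{rk}\label{rk1}
If all the $\g_x$ are finite-dimensional, equality in \eqref{main} forces $\Delta$
to be locally equivalent to a flat model \cite[Remark 1]{K1}. We recover this in
Section \ref{S5}, which is not needed for the two theorems.
\end{rk}

%%%%%%%%%%%%%%%
\section{Background on Tanaka algebras}\label{S1}

Fix $x\in M$ and write $\s=\s_x$. Let $\Oo$ be the local ring of germs of smooth
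functions at $x$, and $\mu$ its maximal ideal. Denote the weak derived flag by
$$
0=\Delta_0\subset\Delta=\Delta_1\subset\dots\subset\Delta_\kappa=TM,
\qquad \Delta_j=TM\ \text{ for } j>\kappa,
$$
and the $\Oo$-module of germs of sections of $\Delta_j$ by $\D_j$. Thus for $j\ge1$
the module $\D_{j+1}$ is generated by $\D_j$ and $[\D_1,\D_j]$. Induction with the
Jacobi identity gives
\begin{equation}\label{br}
[\D_i,\D_j]\subset\D_{i+j},\qquad[\s,\D_j]\subset\D_j .
\end{equation}

For $j\ge1$ put $\g_{-j}=(\Delta_j/\Delta_{j-1})_x$, and let $\Omega_j$ be the module
of germs of 1-forms annihilating $\Delta_{j-1}$. A frame adapted to the flag and its
dual coframe show that
\begin{equation}\label{fib}
\g_{-j}=\D_j/(\D_{j-1}+\mu\D_j),\qquad
\g_{-j}^*=\Omega_j/(\Omega_{j+1}+\mu\Omega_j).
\end{equation}
The commutator of vector fields makes $\m_x=\bigoplus_{j\ge1}\g_{-j}$ a graded Lie
algebra, the \emph{symbol} of $\Delta$ at $x$.

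The spaces $\g_k$, $k\ge0$, are defined recursively. An element of $\g_k$ is a linear
map $u:\m_x\to\bigoplus_{l<k}\g_l$, written $v\mapsto[u,v]$, that sends each
$\g_{-j}$ to $\g_{k-j}$ and satisfies
\begin{equation}\label{tan}
[u,[v,w]]=[[u,v],w]-[[u,w],v],\qquad v,w\in\m_x .
\end{equation}
The \emph{Tanaka prolongation} is $\g_x=\bigoplus_{k\in\Z}\g_k$. We shall not need
brackets between two elements of non-negative degree.

%%%%%%%%%%%%%%%
\section{Module of components of symmetries}\label{S2}

Germs of functions $f$ and of vector fields $Y$ act on $\Hom_\R(\s,\Oo)$ through the
values:
$$
(f\phi)(X)=f\cdot\phi(X),\qquad(Y\phi)(X)=Y(\phi(X)),\qquad X\in\s .
$$
Hence the usual rules hold:
$$
(fY)\phi=f(Y\phi),\quad Y(f\phi)=Y(f)\phi+fY\phi,\quad[Y,Z]\phi=YZ\phi-ZY\phi .
$$
A germ of a 1-form $\alpha$ defines the \emph{component}
$\hat\alpha\in\Hom_\R(\s,\Oo)$ by $\hat\alpha(X)=\alpha(X)$. Set
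$$
F_{-j}=\{\hat\alpha:\alpha\in\Omega_j\}\quad(j\ge1),\qquad
F_k=F_{k-1}+\D_1F_{k-1}\quad(k\ge0),
$$
where $\D_1F_{k-1}$ consists of finite sums of elements $Y\phi$ with $Y\in\D_1$,
$\phi\in F_{k-1}$.

This is an increasing chain of $\Oo$-modules with $F_k=0$ for $k<-\kappa$. Let $F$ be
its union. Each $F_k$ is finitely generated. This is clear for $k<0$. For $k\ge0$, if
the $\phi_a$ generate $F_{k-1}$ and the $Y_b$ generate $\D_1$, then the $\phi_a$ and
$Y_b\phi_a$ generate $F_k$.

The symmetry condition enters the proof only through the next lemma.

\begin{lem}\label{L1}
Let $i,j\ge1$, $Y\in\D_i$ and $\alpha\in\Omega_{i+j}$. Then
$$
Y\hat\alpha=\widehat{L_Y\alpha},\qquad
(L_Y\alpha)(Z)=\alpha([Z,Y])\ \text{ for }Z\in\D_j,\qquad
L_Y\alpha\in\Omega_j .
$$
\end{lem}

\begin{proof}
Consider the identity $Y(\alpha(Z))=(L_Y\alpha)(Z)+\alpha([Y,Z])$. If $Z\in\s$, the
last term vanishes by \eqref{br}. If $Z\in\D_j$, the left side vanishes. If
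$Z\in\D_{j-1}$, both vanish. These are the three claims.
\end{proof}

It follows that
\begin{equation}\label{filt}
\D_iF_k\subset F_{k+i}\qquad(i\ge1,\ k\in\Z).
\end{equation}
Indeed, for $i=1$ this is Lemma \ref{L1} when $k\le-2$, and the definition of
$F_{k+1}$ when $k\ge-1$. The rule $[Y,Z]\phi=YZ\phi-ZY\phi$ gives the induction
step in $i$.

%%%%%%%%%%%%%%%
\section{Symbol of the module}\label{S3}

For $k\in\Z$ put
$$
N_k=F_{k-1}+\mu F_k,\qquad P_k=(F_k/N_k)^* .
$$
We regard elements of $P_k$ as real linear functionals on $F_k$ that vanish on $N_k$.
By \eqref{filt} and the Leibniz rule, for $i\ge1$ we have
$$
\D_iN_{k-i}\subset N_k,\qquad(\D_{i-1}+\mu\D_i)F_{k-i}\subset N_k .
$$
So if $p\in P_k$ and $v\in\g_{-i}$ is represented by $Y\in\D_i$, the formula
$$
(pv)(\phi)=p(Y\phi),\qquad\phi\in F_{k-i},
$$
defines an element $pv\in P_{k-i}$ that does not depend on the choice of $Y$. The
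rule for $[Y,Z]\phi$ becomes
\begin{equation}\label{mod}
p[v,w]=(pv)w-(pw)v .
\end{equation}
This has the same form as \eqref{tan}, which leads to the main lemma.

\begin{lem}\label{L2}
There are injective linear maps $\iota:P_k\to\g_k$, $k\in\Z$, such that
$\iota(pv)=[\iota p,v]$ for all homogeneous $v\in\m_x$.
\end{lem}

\begin{proof}
First let $p\in P_{-j}$ with $j\ge1$. The functional $\alpha\mapsto p(\hat\alpha)$ on
$\Omega_j$ vanishes on $\Omega_{j+1}+\mu\Omega_j$. By \eqref{fib} there is a unique
$\iota p\in\g_{-j}$ with
$$
\langle\alpha,\iota p\rangle=p(\hat\alpha),\qquad\alpha\in\Omega_j .
$$
As these $\hat\alpha$ exhaust $F_{-j}$, the map $\iota$ is injective. Represent
$\iota p$ by $Z\in\D_j$ and $v\in\g_{-i}$ by $Y\in\D_i$. For every
$\alpha\in\Omega_{i+j}$, Lemma \ref{L1} gives
$$
\langle\alpha,\iota(pv)\rangle=p(Y\hat\alpha)=p(\widehat{L_Y\alpha})
=(L_Y\alpha)(Z)|_x=\alpha([Z,Y])|_x .
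$$
Thus $\iota(pv)=[\iota p,v]$.

Now let $k\ge0$, and assume the lemma in all degrees below $k$. For $p\in P_k$ define
$\iota p$ to be the map $v\mapsto\iota(pv)$. Applying $\iota$ to \eqref{mod} shows
that this map satisfies \eqref{tan}, so $\iota p\in\g_k$. If $\iota p=0$, then $pv=0$
for all $v\in\g_{-1}$ by injectivity in degree $k-1$. Hence $p$ vanishes on
$\D_1F_{k-1}$. It also vanishes on $F_{k-1}$, and therefore on all of $F_k$.
\end{proof}

%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}\label{S4}

We use Nakayama's lemma in the following form \cite[Proposition 2.8]{AM}: a finitely
generated module $Q$ over a local ring with maximal ideal $\mu$ is generated by any
lift of a basis of $Q/\mu Q$. The ring need not be Noetherian.

\begin{proof}[Proof of Theorem \ref{Thm2}]
The module $Q=F_k/F_{k-1}$ is finitely generated and $Q/\mu Q=F_k/N_k$. So $F_k$ is
generated by $F_{k-1}$ and $\dim P_k$ further elements. Collecting these elements for
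all $k\ge-\kappa$, we obtain generators $\phi_1,\dots,\phi_d$ of $F$, where by
Lemma \ref{L2}
$$
d=\sum_k\dim P_k\le\dim\g_x<\infty .
$$

Let $\Phi$ be the column with entries $\phi_a$, and let $z^r$ be coordinates centered
at $x$. All germs of vector fields lie in $\D_\kappa$, so they preserve $F$ by
\eqref{filt}. Hence there are $d\times d$ matrices $A_r$ over $\Oo$ with
$$
\p_{z^r}\Phi=A_r\Phi .
$$
We claim that the linear map
\begin{equation}\label{ev}
\s\to\R^d,\qquad X\mapsto\Phi(X)|_x,
\end{equation}
is injective. Given $X\in\s$, the vector function $y=\Phi(X)$ satisfies
$\p_{z^r}y=A_ry$ on some coordinate ball around $x$. Along each radius of this ball
it solves the linear ODE
$$
\frac{d}{dt}\,y(tz)=\Bigl(\sum_r z^rA_r(tz)\Bigr)y(tz).
$$
If $y$ vanishes at $x$, it therefore vanishes on the ball. Since the $\phi_a$
generate $F\supset F_{-1}$, we get $\alpha(X)=0$ for every germ of a 1-form $\alpha$.
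Thus $X=0$, as claimed, and $\dim\s\le d\le\dim\g_x$.

By construction, each $\phi_a$ is the restriction to $\s$ of a linear differential
operator with smooth coefficients. So a germ with zero Taylor series at $x$ lies in
the kernel of \eqref{ev}, and is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
If some $\g_x$ is infinite-dimensional, there is nothing to prove. Otherwise take
$X\in\sym(\Delta)$. The set of points at which $X$ has zero Taylor series is closed
by continuity and open by Theorem \ref{Thm2}. As $M$ is connected, this set is empty
unless $X=0$. Hence the map $\sym(\Delta)\to\s_x$ is injective, and
\begin{equation}\label{chain}
\dim\sym(\Delta)\le\dim\s_x\le\dim\g_x
\end{equation}
for every $x\in M$.
\end{proof}

\begin{rk}
The matrices $A_r$ are smooth at $x$ even if the dimension of the Tanaka prolongation
jumps there. This is why singular points of the prolonged Lie equation need no
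separate treatment.
\end{rk}

%%%%%%%%%%%%%%%
\section{The case of equality}\label{S5}

The \emph{flat model} of $\m_x$ is the simply connected Lie group of $\m_x$ with the
left-invariant distribution given by $\g_{-1}$. Under the assumptions of Remark
\ref{rk1}, both inequalities in \eqref{chain} are equalities at every point. So that
remark follows from the next statement, which we prove by the classical device of a
grading element.

\begin{prop}
If $\dim\s_x=\dim\g_x<\infty$, then near $x$ the distribution $\Delta$ is equivalent
to the flat model of $\m_x$.
\end{prop}

\begin{proof}
Let $\s^k$ consist of those $X\in\s$ with $\phi(X)|_x=0$ for all $\phi\in F_{k-1}$.
Then $\s^{-\kappa}=\s$, and $\s^k=0$ for large $k$ since \eqref{ev} is injective.
Each $X\in\s^k$ defines $p_X\in P_k$ by $p_X(\phi)=\phi(X)|_x$, and
$X\mapsto\iota p_X$ embeds $\s^k/\s^{k+1}$ in $\g_k$. By the hypothesis all these
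embeddings are onto.

For $k<0$ the element $\iota p_X$ is the class of $X_x$, so the evaluation
$\s\to T_xM$ is onto. For $k=0$ we find $H\in\s$ with $H_x=0$ such that $\iota p_H$
acts on each $\g_{-j}$ as multiplication by $j$. The derivation
$\delta=[\,\cdot\,,H]$ induces an operator on $T_xM$ that preserves the flag. It acts
on $\g_{-j}$ as $\iota p_H$ does, because
$$
p_H(Y\hat\alpha)=Y(\alpha(H))|_x=\alpha([Y,H])|_x,
\qquad Y\in\D_j,\ \alpha\in\Omega_j .
$$
Hence $(\Delta_j)_x=T_1\oplus\dots\oplus T_j$, where $T_j\subset T_xM$ is the
eigenspace with eigenvalue $j$.

For $j=1,2,\dots$ let $\n_j\subset\s$ be the generalized eigenspace of $\delta$ with
eigenvalue $j$. Then $\n=\bigoplus\n_j$ is a graded Lie algebra, and evaluation at
$x$ maps $\n_j$ onto $T_j$. Let $\kk\subset\n$ be the kernel of the evaluation, a
graded subspace. For $X\in\kk\cap\n_i$ and $Y\in\n_j$, the vector $[X,Y]_x$ depends
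only on $X$ and $Y_x$, so it lies in $(\Delta_j)_x$ by \eqref{br}. It also lies in
$T_{i+j}$, so it is zero. Thus $\kk$ is an ideal of $\n$. Consequently each
$X\in\kk$ vanishes at $x$ together with all its iterated brackets with a frame chosen
from $\n$. Its Taylor series is then zero, and Theorem \ref{Thm2} gives $\kk=0$.

A basis of $\n$ is therefore a frame near $x$ with constant structure functions. By
Lie's theorem we can identify a neighborhood of $x$ with a neighborhood of the
identity in a Lie group, so that $\n$ becomes the algebra of right-invariant fields.
Their flows are left translations, so $\Delta$ is the left-invariant distribution
given by $T_1$. The Lie algebra of the group is graded by the $T_j$, and $T_1$
generates it because $\Delta$ is bracket-generating. Hence this algebra, with $T_j$
placed in degree $-j$, is the symbol $\m_x$.
\end{proof}

%%%%%%%%%%%%%%%
\end{document}
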